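# Linear relations in the Calkin algebra for composition operators with arbitrary symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriete and Moorhouse determined the compact linear combinations $T=\sum_{j=1}^n c_jC_{\varphi_j}$ for symbols with finitely many, sufficiently smooth, essential contact points. We remove all hypotheses on the symbols. On the Hardy space and the standard Bergman spaces, $T$ is compact if and only if the coefficients sum to zero over certain sets of indices, defined by a Carleson-type condition on the symbols alone. We also show that reproducing kernels determine the essential norm of $T$ up to a factor $C\sqrt n$, and that this order is optimal. Finally, we characterize membership of $T$ in every Schatten and weak Schatten class.

## 1. Introduction

For $\beta\ge1$, let $\mathcal D_\beta$ be the Hilbert space on the unit disk $\mathbb D$ with reproducing kernel $(1-\bar wz)^{-\beta}$. Its norm is that of $L^2(\lambda_\beta)$. Here $\lambda_1$ is normalized arc length on $\mathbb T$, and $d\lambda_\beta=(\beta-1)(1-|z|^2)^{\beta-2}dA$ for $\beta>1$, with $dA$ normalized area. Thus $\mathcal D_1=H^2$.

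Throughout, $\varphi_1,\dots,\varphi_n$ are analytic self-maps of $\mathbb D$, $C_\varphi f=f\circ\varphi$, and
$$T=\sum_{j=1}^n c_jC_{\varphi_j},\qquad c(J)=\sum_{j\in J}c_j .$$

### Known results

Kriete and Moorhouse [KM] work in the following class $\mathcal S$. A map $\varphi\in\mathcal S$ has $|\varphi|<1$ a.e. on $\mathbb T$, and the singular parts of its Clark measures are supported on the set $F(\varphi)$ of points of finite angular derivative, which is finite. At each $\zeta\in F(\varphi)$ there is an even integer $k$, the order of contact, such that $1-|\varphi(x)|\asymp|x-\zeta|^k$ for a.e. $x\in\mathbb T$ near $\zeta$, and $\varphi$ has a Taylor expansion of order $k$ at $\zeta$.

Call $J$ a *contact class* at $\zeta$ if it is a maximal set of indices $j$ for which $\zeta\in F(\varphi_j)$ and the maps $\varphi_j$ share their order of contact $k$ and their Taylor polynomial of degree $k$ at $\zeta$.

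**Theorem [KM, Theorem 5.13].** *If all $\varphi_j\in\mathcal S$, then $T$ is compact on $\mathcal D_\beta$ if and only if $c(J)=0$ for every contact class $J$.*

For arbitrary symbols, the best results I know are these.

- **Bergman spaces.** For $\beta>1$, Choe, Koo and Wang [CKW] characterized compactness for every $n$.
- **Hardy space, two symbols.** Choe, Choi, Koo and Yang [CCKY] characterized compact differences. Choe, Choi, Koo and Park [CCKP] gave a derivative-free criterion, a reproducing kernel test and essential norm estimates. See [D] for two-term combinations and [N] for joint counting functions of differences.
- **Hardy space, any $n$.** Doubtsov and Rutsky [DR] proved that compactness of $T$ on $H^p$ does not depend on $p\in(0,\infty)$.
- **Schatten classes.** Luecking and Zhu [LZ] treated $n=1$. Ai and Yang [AY], completing work of Choe, Choi, Koo and Park, characterized Schatten and weak Schatten differences on Bergman spaces for all $p>0$.

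To my knowledge, the compactness problem on $H^2$ for arbitrary symbols and $n\ge3$ has remained open.

### New results

Fix $\beta\geq 1$. For a nonempty $J\subset\{1,\dots,n\}$, $\xi\in\mathbb T$ and $h,\varepsilon,\eta>0$, let $E_J(\xi,h;\varepsilon,\eta)$ be the set of $x$ such that
$$|\varphi_j(x)-\xi|<h,\qquad|\varphi_i(x)-\varphi_j(x)|<\varepsilon h,\qquad|\varphi_l(x)-\varphi_j(x)|>\eta h$$
for all $i,j\in J$ and $l\notin J$. For $\beta=1$ we take $x\in\mathbb T$ and use radial limits. For $\beta>1$ we take $x\in\mathbb D$.

**Definition.** $J$ is a *cluster* if there is $\eta>0$ such that, for every $\varepsilon>0$,
$$\limsup_{h\to0}\ \sup_{\xi\in\mathbb T}\ h^{-\beta}\lambda_\beta\big(E_J(\xi,h;\varepsilon,\eta)\big)>0 .$$

The clusters do not depend on the coefficients.

**Theorem A.** *For arbitrary symbols, $T$ is compact on $\mathcal D_\beta$ if and only if $c(J)=0$ for every cluster $J$.*

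The new case is $\beta=1$, and by [DR] it settles the problem on every $H^p$, $0<p<\infty$. For $\beta>1$, Theorem A is another solution of the problem solved in [CKW]. Section 7 recovers the Kriete–Moorhouse criterion on $H^2$.

**Corollary.** *Fix $\beta\ge1$.*

1. *A subspace of $\mathbb C^n$ equals $\{c:\sum c_jC_{\varphi_j}\text{ is compact}\}$ for some symbols if and only if it is defined by linear equations with coefficients $0$ and $1$. Each such subspace is realized by polynomial symbols.*
2. *Suppose $C_{\varphi_1},\dots,C_{\varphi_n}$ are linearly independent modulo the compact operators and $C_{\varphi_0}-\sum c_jC_{\varphi_j}$ is compact. Then the $c_j$ are rational, with a common denominator at most $n^{n/2}$.*
3. *The operator $C_{\varphi_0}-\sum_{j=1}^nC_{\varphi_j}$ is compact if and only if every cluster of $(\varphi_0,\dots,\varphi_n)$ has the form $\{0,j\}$ with $j\geq1$.*

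Part 2 extends [KM, Corollary 5.18] from $\mathcal S$ to all symbols. Part 3 replaces the sufficient condition of [KM, Theorem 4.5] by a necessary and sufficient one.

For the quantitative results, put
$$\delta_w=1-|w|^2,\qquad d\tau(w)=\delta_w^{-2}dA(w),\qquad e^\sigma_w(z)=\frac{\delta_w^{\sigma-\beta/2}}{(1-\bar wz)^\sigma}.$$
The normalized reproducing kernel of $\mathcal D_\beta$ is $e_w^\beta$.

**Theorem B.** *There is a constant $C_\beta$, depending only on $\beta$, such that*
$$\limsup_{|w|\to1}\|Te^\beta_w\|\ \le\ \|T\|_e\ \le\ C_\beta\sqrt n\,\limsup_{|w|\to1}\|Te^\beta_w\| .$$
*The factor $C_\beta\sqrt n$ cannot be replaced by a number smaller than $\sqrt n$.*

Write $s_k(T)=\inf\{\|T-K\|:\operatorname{rank}K<k\}$.

**Theorem C.** *Let $0<q\le1$ and $\sigma>\beta+1+2/q$. Put $\Phi(w)=\|Te_w^\sigma\|$, and let $\Phi^*$ be its decreasing rearrangement with respect to $\tau$. Then*
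$$\sum_{k=1}^Ns_k(T)^q\asymp\int_0^N\Phi^*(t)^q\,dt,$$
*with constants independent of $N\geq1$. Consequently, if $0<p<\infty$ and $\sigma>\beta+1+2\max(1,1/p)$, then*
$$\sum_k s_k(T)^p<\infty\iff\Phi\in L^p(\tau),\qquad s_k(T)=O(k^{-1/p})\iff\Phi\in L^{p,\infty}(\tau).$$

As in [CCKY], we first differentiate to pass to weighted composition operators on a Bergman space. The main new step is to write $(Tf)'(z)$ as the trace of a matrix $M$ of rank at most $n$, and then use $|\operatorname{tr}M|^2\le n\|M\|_{HS}^2$. The rank bound is the easy half of Kronecker's theorem on Hankel forms. This step avoids any analysis of the relative positions of the points $\varphi_j(z)$.

## 2. Preliminaries

In Sections 2–4, implied constants depend only on $\beta$ and the exponents involved. They never depend on $n$, the $c_j$ or the $\varphi_j$.

### Geometry of the disk

Write $[a,b]=|1-\bar ab|$. Since $|w-b|\le[w,b]$ and $1-|a|\le[a,b]$,
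$$[a,b]\le[a,w]+[w,b],\qquad\delta_a\le2[a,b].\tag{1}$$
We also use the standard fact that $\delta_a\asymp\delta_{a'}$ and $[a,w]\asymp[a',w]$ when $a$ and $a'$ are at bounded hyperbolic distance.

Call a sequence $(a_i)$ *sparse* if each hyperbolic disk of radius 1 contains a bounded number of its terms. Constants may depend on this bound. In our applications it depends only on $\beta$ and $\sigma$.

For a sparse sequence, $t>1$, $u>0$, $r>0$ and $w\in\mathbb D$, we have
$$\int\frac{\delta_a^t\,d\tau(a)}{[a,w]^{t+u}}+\sum_i\frac{\delta_{a_i}^t}{[a_i,w]^{t+u}}\lesssim\delta_w^{-u},\tag{2}$$
$$\sum_{[a_i,w]\le r}\frac{\delta_{a_i}^t}{[a_i,w]^{t-u}}\lesssim r^u.\tag{3}$$
Indeed, $\{a:[a,w]\le r\}$ lies in a Carleson box of side $O(r)$, so the integral of $\delta_a^t\,d\tau(a)$ over it is $O(r^t)$. Comparison on hyperbolic disks gives the same bound for the corresponding sum. Now decompose dyadically in $[a,w]$, using $[a,w]\ge\delta_w/2$ for (2).

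### Differentiation

Put $\gamma=1+\beta/2\ge3/2$. Let $\mathcal A$ be the Bergman space with norm
$$\|g\|^2=\int|g(z)|^2\delta_z^{2\gamma}\,d\tau(z)=\int|g(z)|^2\delta_z^{\beta}\,dA(z).$$
Taylor coefficients show that $\|f\|_{\mathcal D_\beta}\asymp|f(0)|+\|f'\|_{\mathcal A}$. Let $Df=f'$, and let $D^{-1}g$ be the primitive of $g$ vanishing at 0. The operator $L=DTD^{-1}$ is bounded on $\mathcal A$, and
$$Lg=\sum_{j=1}^nc_j\varphi_j'\cdot(g\circ\varphi_j),\qquad Tf=(Tf)(0)+D^{-1}LDf.\tag{4}$$

Fix $\sigma>\beta+3$ and put $\alpha=(\sigma+1)/2$, so that $\alpha>\gamma+1$. Define
$$b_a(z)=\frac{\delta_a^\alpha}{(1-\bar az)^\alpha},\qquad g_a=\delta_a^{-\gamma}b_a^2,\qquad\theta(a)=\|Lg_a\|.$$
By (2), $\|g_a\|\lesssim1$. The function $\theta$ is therefore bounded, and it is continuous. Since $De_w^\sigma=\sigma\bar wg_w$, the functions $e_w^\sigma$ are bounded in $\mathcal D_\beta$, and
$$\|Te_w^\sigma\|\asymp|(Te_w^\sigma)(0)|+|w|\,\theta(w).\tag{5}$$

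We use the atomic decomposition of Coifman and Rochberg [CR]; see also [Z, Theorem 2.30]. It applies because $2\alpha>1+(\beta+1)/2$:

> There is a hyperbolically separated sequence $(z_i)$ such that $Vx=\sum x_ig_{z_i}$ maps $\ell^2$ boundedly onto $\mathcal A$.

Fix a bounded right inverse $W$ of $V$.

Finally, define a smoothed version of $\theta$ by
$$\Theta(a)=\int G(a,w)\theta(w)\,d\tau(w),\qquad G(a,w)=\frac{\delta_a^{\alpha-\gamma}\,\delta_w^{\gamma-1/4}}{[a,w]^{\alpha-1/4}}.$$
Since $\gamma-1/4>1$, estimate (2) gives
$$\int G(a,w)\,d\tau(w)\lesssim1.\tag{6}$$
All estimates for $L$ below are trivial when $L=0$. Otherwise $\theta\not\equiv0$, because $V$ is onto, and so $\Theta>0$ everywhere.

## 3. The main inequality

**Proposition 1.** *For every sparse sequence $(a_i)$ and every finitely supported sequence $(x_i)$,*
$$\Big\|\sum_ix_iLg_{a_i}\Big\|^2\lesssim n\sum_i|x_i|^2\,\Theta(a_i)^2 .$$

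*Proof.* Abbreviate $\delta_i=\delta_{a_i}$, $b_i=b_{a_i}$ and $\Theta_i=\Theta(a_i)$.

**Step 1: the trace.** Choose $y_i\in\mathbb C$ with $y_i^2=x_i\delta_i^{-\gamma}$. For $z\in\mathbb D$ consider the finite matrix
$$M_{ik}(z)=y_iy_k\,L(b_ib_k)(z)=\sum_{j=1}^nc_j\varphi_j'(z)\,\big(y_ib_i(\varphi_j(z))\big)\big(y_kb_k(\varphi_j(z))\big).$$
It has rank at most $n$, and its trace is $\sum_i x_i(Lg_{a_i})(z)$. Cauchy–Schwarz applied to its singular values gives $|\operatorname{tr}M|^2\le n\sum_{i,k}|M_{ik}|^2$. Integrating in $z$, we obtain
$$\Big\|\sum_ix_iLg_{a_i}\Big\|^2\le n\sum_{i,k}|x_i||x_k|(\delta_i\delta_k)^{-\gamma}\|L(b_ib_k)\|^2.\tag{7}$$

**Step 2: the entries.** For bounded analytic $g$, the weighted Bergman reproducing formula reads
$$g=(2\alpha-1)\int g(w)\,\delta_w^\gamma\,g_w\,d\tau(w).$$
This is a Bochner integral in $\mathcal A$, since $\gamma>1$. Hence
$$\|Lg\|\lesssim\int|g(w)|\,\delta_w^\gamma\,\theta(w)\,d\tau(w).$$
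By (1), one of $[a_i,w]$ and $[a_k,w]$ is at least $[a_i,a_k]/2$. Therefore
$$|b_i(w)b_k(w)|\lesssim|b_k(a_i)||b_i(w)|+|b_i(a_k)||b_k(w)|.$$
Also by (1), $|b_i(w)|\delta_w^\gamma\lesssim\delta_i^\gamma G(a_i,w)$. It follows that
$$\|L(b_ib_k)\|\lesssim|b_k(a_i)|\delta_i^\gamma\Theta_i+|b_i(a_k)|\delta_k^\gamma\Theta_k.$$
By symmetry in $i$ and $k$, the right side of (7) is at most a constant times
$$n\sum_{i,k}P_{ik}\,(|x_i|\Theta_i)(|x_k|\Theta_k),$$
where
$$P_{ik}=H_{ik}\frac{\Theta_i}{\Theta_k},\qquad H_{ik}=\frac{\delta_i^\gamma\delta_k^{2\alpha-\gamma}}{[a_i,a_k]^{2\alpha}}.$$
By Schur's test, it remains to bound the row and column sums of $P$. Both bounds use the identity
$$H_{ik}\frac{G(a_i,w)}{G(a_k,w)}=\frac{\delta_i^\alpha\delta_k^\alpha}{[a_i,a_k]^{2\alpha}}\left(\frac{[a_k,w]}{[a_i,w]}\right)^{\alpha-1/4}.\tag{8}$$

**Step 3: rows.** By (1),
$$\frac{[a_k,w]}{[a_i,w]}\le1+\frac{2[a_i,a_k]}{\delta_i}\le\frac{4[a_i,a_k]}{\delta_i}.$$
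Since $P_{ik}$ is at most the supremum of (8) over $w$,
$$P_{ik}\lesssim\frac{\delta_i^{1/4}\delta_k^\alpha}{[a_i,a_k]^{\alpha+1/4}}.$$
Thus $\sum_kP_{ik}\lesssim1$ by (2).

**Step 4: columns.** Fix $k$ and $w$, put $R=[a_k,w]$, and sum (8) over $i$. By (2), the terms with $[a_i,w]\ge R/2$ contribute $O(1)$.

For the other terms, (1) gives $[a_i,a_k]\ge R/2$ and $\delta_k\le2R$. By (3), they contribute at most a constant times
$$R^{-1/4}\sum_{[a_i,w]<R/2}\frac{\delta_i^\alpha}{[a_i,w]^{\alpha-1/4}}\lesssim1 .$$
Hence $\sum_iH_{ik}G(a_i,w)\lesssim G(a_k,w)$. Integrating against $\theta\,d\tau$ gives $\sum_iP_{ik}\lesssim1$. ∎

We record two consequences. Applying the proposition to the identity operator and using (6), we get
$$\Big\|\sum_i x_ig_{a_i}\Big\|\lesssim\|x\|_{\ell^2}\tag{9}$$
for every sparse sequence.

Next apply it to $L$ and the sequence $(z_i)$. The map $Yx=\sum x_i\Theta(z_i)^{-1}Lg_{z_i}$ extends boundedly to $\ell^2$, and
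$$L=LVW=Y\operatorname{diag}\big(\Theta(z_i)\big)W,\qquad\|Y\|\lesssim\sqrt n.\tag{10}$$

## 4. Proof of Theorem B

For $t>0$ put $\kappa_t=\limsup_{|w|\to1}\|Te_w^t\|$.

As $|a|\to1$, $G(a,w)\to0$ uniformly for $w$ in compact sets. With (6), this gives
$$\limsup_{|a|\to1}\Theta(a)\lesssim\limsup_{|w|\to1}\theta(w).$$
Since $|z_i|\to1$, formulas (4), (10) and (5) now yield
$$\|T\|_e\lesssim\|L\|_e\lesssim\sqrt n\,\kappa_\sigma\qquad\text{for every }\sigma>\beta+3.\tag{11}$$

The $\mathcal D_\beta$-valued function $\Psi_t(\zeta)=T[(1-\zeta z)^{-t}]$ is analytic in $\zeta\in\mathbb D$, and
$$\Psi_{t+1}=\Psi_t+\frac{\zeta}{t}\,\Psi_t'.$$
Cauchy's estimate on the circle of radius $(1-|\zeta|)/2$ about $\zeta$ gives $\kappa_{t+1}\lesssim\kappa_t$. Taking $\sigma=\beta+4$ in (11) proves the upper bound. The lower bound holds because the unit vectors $e_w^\beta$ tend weakly to zero.

For sharpness, let $\omega=e^{2\pi i/n}$ and $T=\frac1n\sum_{j=1}^nC_{\omega^jz}$. This is the orthogonal projection onto the closed span of $\{z^{nk}:k\ge0\}$, so $\|T\|_e=1$. On the other hand,
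$$\|Te_w^\beta\|^2=\langle Te^\beta_w,e^\beta_w\rangle=\frac1n\sum_{j=1}^n\frac{\delta_w^\beta}{(1-\omega^j|w|^2)^\beta}\longrightarrow\frac1n.\qquad∎$$

## 5. Proof of Theorem A and the Corollary

Write $\lambda=\lambda_\beta$. In this section $O$ and $o$ refer to $h\to0$ and are uniform in $\xi\in\mathbb T$. They may depend on the symbols and coefficients. Define
$$u(z)=\frac h{1+h-\bar\xi z},\qquad u_j=u\circ\varphi_j,\qquad\mathbf u=(u_1,\dots,u_n).$$
Then $0<|u_j|\le1$, and
$$|\varphi_j-\xi|=h\Big|\frac1{u_j}-1\Big|,\qquad|\varphi_j-\varphi_l|=h\Big|\frac1{u_j}-\frac1{u_l}\Big|.\tag{12}$$
For $v\in\overline{\mathbb D}^{\,n}$ put $p_k(v)=\sum_jc_jv_j^k$, so that $T(u^k)=p_k(\mathbf u)$.

With $w=\xi/(1+h)$ we have $u(z)=(1-|w|)/(1-\bar wz)$. Hence $h^{-\beta/2}u^k$ equals $e_w^k$ times a scalar comparable to 1. For $k>\beta+3$, the functions $e_w^k$ are bounded in norm and tend to zero pointwise, hence weakly. Together with (11), this shows that for each integer $k>\beta+3$,
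$$T\text{ is compact}\iff\int|p_k(\mathbf u)|^2d\lambda=o(h^\beta).\tag{13}$$
Fix such an integer $k$.

### Necessity

Suppose $T$ is compact and $c(J)\ne0$. We show that $J$ is not a cluster.

Let $\eta>0$ be arbitrary, and put $\eta'=\min(1/4,\eta/8)$. For $\varepsilon\ge0$, let $K_\varepsilon$ be the compact set of $v\in\overline{\mathbb D}^{\,n}$ with
$$|v_j|\ge\tfrac12,\qquad|v_i-v_j|\le\varepsilon,\qquad|v_l-v_j|\ge\eta'\qquad(i,j\in J,\ l\notin J).$$
By (12), $\mathbf u\in K_\varepsilon$ on $E_J(\xi,h;\varepsilon,\eta)$. To check the last of the three inequalities, consider separately $|u_l|\le1/4$ and $|u_l|>1/4$.

Let $\Pi=\sum_{r=k}^{k+n-1}|p_r|^2$. If $\Pi(v)=0$, the Vandermonde determinant of the distinct nonzero coordinates of $v$ shows that $c(\{j:v_j=a\})=0$ for every $a\ne0$. For $v\in K_0$, the set $J$ is one of these level sets. Hence $\Pi$ has no zero on $K_0$.

The sets $K_\varepsilon$ decrease to $K_0$ as $\varepsilon\downarrow0$. By compactness there are $\varepsilon,d>0$ with $\Pi\ge d$ on $K_\varepsilon$. By (13),
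$$\lambda\big(E_J(\xi,h;\varepsilon,\eta)\big)\le d^{-1}\int\Pi(\mathbf u)\,d\lambda=o(h^\beta).$$
Since $\eta$ was arbitrary, $J$ is not a cluster.

### Sufficiency

Suppose $c(J)=0$ for every cluster $J$.

*Claim.* Every $v\in\overline{\mathbb D}^{\,n}$ with $p_{k+1}(v)\ne0$ has a relatively open neighborhood $U$ such that $\lambda\{\mathbf u\in U\}=o(h^\beta)$.

Since $p_{k+1}(v)\neq0$, there is $a\ne0$ such that $J=\{j:v_j=a\}$ has $c(J)\ne0$. Choose $R>|1/a-1|$, and then $\eta>0$ with $|v_l-a|>\eta R$ for all $l\notin J$. As $J$ is not a cluster, there is $\varepsilon>0$ with $\lambda(E_J(\xi,h;\varepsilon,\eta))=o(h^\beta)$.

Let $U$ consist of the $v'$ such that, for all $i,j\in J$ and $l\notin J$,
$$v_j'\ne0,\qquad\Big|\frac1{v'_j}-1\Big|<R,\qquad\Big|\frac1{v'_i}-\frac1{v'_j}\Big|<\varepsilon R,\qquad|v'_l-v'_j|>\eta R.$$
This is a neighborhood of $v$. Since $|1/u_l-1/u_j|\ge|u_l-u_j|$, formula (12) gives $\{\mathbf u\in U\}\subset E_J(\xi,Rh;\varepsilon,\eta)$. The claim follows.

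Now put $Q(v)=\sum_j|v_j|^{2k}$. Each $C_{\varphi_j}$ is bounded, so
$$\int Q(\mathbf u)\,d\lambda=\sum_j\|C_{\varphi_j}u^k\|^2\le Ch^\beta.$$
For $t>0$, let
$$Z_t=\{v\in\overline{\mathbb D}^{\,n}\setminus\{0\}:|p_{k+1}(v)|^2\ge tQ(v)\}.$$
This set is compact, because $|p_{k+1}(v)|^2/Q(v)\to0$ as $v\to0$. Finitely many neighborhoods from the claim cover it, so $\lambda\{\mathbf u\in Z_t\}=o(h^\beta)$. Since $p_{k+1}$ is bounded,
$$\int|p_{k+1}(\mathbf u)|^2d\lambda\le Cth^\beta+o(h^\beta).$$
As $t$ is arbitrary, (13) with exponent $k+1$ shows that $T$ is compact. ∎

### Proof of the Corollary

*Part 1.* Theorem A shows that every space of relations is defined by equations of the stated form.

Conversely, let the equations be $c(J_1)=\dots=c(J_m)=0$. If there are none, use constant symbols. Otherwise let $\zeta_1,\dots,\zeta_m$ be the $m$th roots of unity and put $\psi(z)=(1+z^m)/2$. Choose polynomials $f_j$ with a triple zero at $\zeta_i$ when $j\in J_i$, and with $f_j(\zeta_i)=1$ when $j\notin J_i$. Put $\varphi_j=\psi-tf_j$. At $z=e^{iy}$,
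$$1-|\varphi_j|^2=\sin^2(my/2)+2t\operatorname{Re}(\bar\psi f_j)-t^2|f_j|^2.$$
For small $t>0$ this is positive except at the points $\zeta_i$ with $j\in J_i$. At those points it vanishes to order exactly two, and $\varphi_j$ agrees with $\psi$ to second order. So $\varphi_j\in\mathcal S$, and the contact classes are the nonempty sets $J_i$. Apply [KM, Theorem 5.13].

*Part 2.* As $J$ runs over the clusters of $(\varphi_0,\dots,\varphi_n)$, consider the equations $c(J\setminus\{0\})=\mathbf 1_J(0)$. By Theorem A and linear independence, $(c_1,\dots,c_n)$ is their unique solution. Choose $n$ independent equations, and apply Cramer's rule and Hadamard's determinant bound.

*Part 3.* The nonempty sets of indices on which $(1,-1,\dots,-1)$ sums to zero are exactly the pairs $\{0,j\}$. ∎

## 6. Proof of Theorem C

The hypothesis on $\sigma$ says that $q(\alpha-\gamma)>1$. So (2) gives, for every sparse sequence,
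$$\sum_iG(a_i,w)^q\lesssim1.\tag{14}$$

Let $(w_k)$ be a maximal 1-separated set in the hyperbolic metric. The closed hyperbolic disks $B_k$ of radius 1 about the points $w_k$ cover $\mathbb D$. Put
$$m_k=\max_{B_k}\theta,\qquad\Sigma_N=\sup_{\#E=N}\sum_{k\in E}m_k^q<\infty.$$
For bounded measurable $f\ge0$, put
$$I_N(f)=\sup_{\tau(\Omega)\le N}\int_\Omega f^q\,d\tau=\int_0^Nf^*(t)^q\,dt .$$

**Proposition 2.** *With constants depending only on $\beta,\sigma,q$, we have $\Sigma_N\asymp I_N(\theta)$ and*
$$n^{q/2-1}\,\Sigma_N\lesssim\sum_{k=1}^Ns_k(L)^q\lesssim n^{q/2}\,\Sigma_N.$$

*Proof.* Let $t=(\Sigma_N/N)^{1/q}$. The set $E_0=\{k:m_k>t\}$ has fewer than $N$ elements, and
$$\theta\le t+\sum_{k\in E_0}m_k\mathbf 1_{B_k}.\tag{15}$$
This gives $I_N(\theta)\lesssim\Sigma_N$.

For the reverse inequality, note that $\delta_w^{\gamma-2\alpha}\theta(w)$ is the norm of an anti-analytic vector-valued function. Its $q$th power is therefore subharmonic. Hence $m_k^q\lesssim\int_{B_k'}\theta^qd\tau$, where $B_k'$ is the concentric hyperbolic disk of radius 2. These disks have bounded overlap and equal $\tau$-measure. Thus $\Sigma_N\lesssim I_{CN}(\theta)\lesssim I_N(\theta)$.

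*Upper bound.* By (15) and (6),
$$\Theta(a)\lesssim t+\sum_{k\in E_0}m_kG(a,w_k).$$
Raise this to the power $q\le1$ and use (14). For any sparse sequence $(a_i)$ and any set $E$ of $N$ indices,
$$\sum_{i\in E}\Theta(a_i)^q\lesssim Nt^q+\sum_{k\in E_0}m_k^q\le2\Sigma_N.\tag{16}$$
The upper bound follows from (10) and (16) with $a_i=z_i$.

*Lower bound.* This step is analogous to the sparse-matrix estimate in [AY, Section 3.1]. Choose $a_k\in B_k$ with $\theta(a_k)=m_k$. This sequence is sparse, with an absolute bound.

For $\#E=N$ define $X:\mathbb C^E\to\mathcal A$ by $Xx=\sum_{k\in E}x_kLg_{a_k}$, and put $A=X^*X$. Then $A_{kk}=m_k^2$, and (9) gives
$$\operatorname{tr}A^{q/2}\lesssim\sum_{k=1}^Ns_k(L)^q.$$
Proposition 1 says that $A\le B:=Cn\operatorname{diag}(\Theta(a_k)^2)$. The function $x^{q/2-1}$ is operator decreasing on $(0,\infty)$, so for $\varepsilon>0$,
$$\operatorname{tr}\big(A(B+\varepsilon)^{q/2-1}\big)\le\operatorname{tr}\big(A(A+\varepsilon)^{q/2-1}\big)\le\operatorname{tr}A^{q/2}.$$
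Letting $\varepsilon\to0$, we get
$$\sum_{k\in E}m_k^2\Theta(a_k)^{q-2}\lesssim\Lambda:=n^{1-q/2}\sum_{k=1}^Ns_k(L)^q.$$
By Hölder's inequality and (16),
$$\sum_{k\in E}m_k^q\le\Big(\sum_{k\in E}m_k^2\Theta(a_k)^{q-2}\Big)^{q/2}\Big(\sum_{k\in E}\Theta(a_k)^q\Big)^{1-q/2}\lesssim\Lambda^{q/2}\,\Sigma_N^{1-q/2}.$$
Taking the supremum over $E$ gives $\Sigma_N\lesssim\Lambda$. ∎

We now pass from $L$ to $T$, allowing constants to depend on $T$. By (4) and the definition of $L$,
$$s_k(L)\lesssim s_k(T),\qquad s_{k+1}(T)\lesssim s_k(L).$$
Moreover $|(Te_w^\sigma)(0)|\lesssim\delta_w^{\sigma-\beta/2}\in L^q(\tau)$. So (5) shows that each of $\Phi$ and $\theta$ is bounded by a constant multiple of the other plus a function in $L^q(\tau)$. Proposition 2 therefore gives
$$1+\sum_{k=1}^Ns_k(T)^q\asymp1+I_N(\Phi).$$
If $T\ne0$, then $s_1(T)>0$. Also $I_1(\Phi)>0$, since $\Phi$ is continuous and the $e_w^\sigma$ span a dense subspace. The 1's can therefore be dropped. The case $T=0$ is trivial.

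For the last assertion, choose $q<\min(1,p)$ with $\sigma>\beta+1+2/q$, and put $r=p/q>1$. We have shown that the nonincreasing sequences $s_k(T)^q$ and $\int_{k-1}^k(\Phi^*)^q$ have comparable Cesàro means. By Hardy's inequality, a nonnegative nonincreasing sequence lies in $\ell^r$ exactly when its Cesàro means do. By direct summation, it is $O(k^{-1/r})$ exactly when they are. Since $\Phi$ is bounded, the two stated equivalences follow. ∎

## 7. Recovering the Kriete–Moorhouse criterion

Let $\beta=1$ and let all $\varphi_j\in\mathcal S$. We check directly that clusters and contact classes give equivalent systems of equations. Let $\mathbb M_k(\zeta)$ be the set of $j$ with $\zeta\in F(\varphi_j)$ and order of contact at least $k$ there.

By [KM, Theorem 3.1], if $K\subset\mathbb T$ is closed and disjoint from $F(\varphi_j)$, then $\mathbf 1_KC_{\varphi_j}:H^2\to L^2$ is compact. Testing on normalized kernels gives
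$$\sup_\xi\lambda_1\big(K\cap\{|\varphi_j-\xi|<h\}\big)=o(h).\tag{17}$$

**Every cluster is a disjoint union of contact classes.** Let $J$ be a cluster and fix $j\in J$. By (17), there are $h_\nu\to0$ and $x_\nu\in E_J(\xi_\nu,h_\nu;1/\nu,\eta)$, outside any prescribed null set, with $x_\nu\to\zeta\in\bigcap_{i\in J}F(\varphi_i)$. Then
$$J=\{l:|\varphi_l(x_\nu)-\varphi_j(x_\nu)|=o(h_\nu)\}.$$
Let $k\ge1$ be least such that $\ell=\liminf|x_\nu-\zeta|^k/h_\nu$ is finite. Since $1-|\varphi_i(x_\nu)|<h_\nu$ for $i\in J$, such a $k$ exists and $J\subset\mathbb M_k(\zeta)$. Pass to a subsequence realizing $\ell$.

The Taylor expansions show that $J$ consists of those $l\in\mathbb M_k(\zeta)$ for which $\varphi_l$ agrees with $\varphi_j$ at $\zeta$ to order $k$ if $\ell>0$, or to order $k-1$ if $\ell=0$. In both cases $J$ is a union of contact classes at $\zeta$.

**The cluster equations imply the contact class equations.** Let $J_{k,P}$ be the set of $j\in\mathbb M_k(\zeta)$ whose Taylor polynomial of degree $k$ at $\zeta$ is $P$. Suppose it is nonempty. For small $r$, work on the arc $\{\zeta e^{iy}:r\le y\le r+r^k\}$, with $\xi=P(\zeta e^{ir})/|P(\zeta e^{ir})|$ and $h=Cr^k$, where $C$ is a large constant. Then:

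- the values $\varphi_j$, $j\in J_{k,P}$, lie within $h$ of $\xi$ and within $o(h)$ of one another;
- any other $\varphi_l$ with $\zeta\in F(\varphi_l)$ is at distance $\gtrsim h$ from them, since either its Taylor polynomial differs from $P$ or $1-|\varphi_l|\gtrsim r^{k-1}$;
- if $\zeta\notin F(\varphi_l)$, then $|\varphi_l-\xi|\ge2h$ off a set of measure $o(h)$, by (17).

The arc has measure comparable to $h$, so $J_{k,P}$ is a cluster. Finally, a contact class of order $k$ is obtained from some $J_{k,P}$ by removing the disjoint sets $J_{k+1,P'}$ contained in it. Its equation is therefore a consequence of the cluster equations.
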